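# Stability islands and algebraic escape in Coulomb-interacting circular billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two Coulomb-interacting electrons in a circular hard-wall billiard. Simulations have suggested that, away from the limits of weak and strong interaction, this system is strongly chaotic and escapes exponentially through holes in the boundary. We prove that it has stability islands of positive measure at every interaction strength. The islands lie near explicit orbits on which both electrons hit the wall at the same time. If the holes cover less than 1/20 of the boundary, the escape distribution has an algebraic lower bound at every interaction strength. For an open set of interaction strengths of full measure, the probability of surviving $n$ collisions is at least of order $1/n$. The mean lifetime is then infinite, and the system empties more slowly at long times than the noninteracting one.

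## 1. Introduction

Billiards with a few interacting particles are among the simplest systems in which chaos is caused by the interaction and not by the shape of the boundary. With Coulomb repulsion they also serve as classical models of quantum dots. The circle is a natural test case, since its single-particle dynamics is integrable.

Solanpää, Nokelainen, Luukko and Räsänen [1] simulated two electrons in a circle as a function of the interaction strength $\alpha\in[0,1]$; see also [2], and [3] for hard disks. With ten holes covering 1/50 of the boundary, they found exponential escape for $0.1\le\alpha\le0.5$. They took this as evidence of chaos without significant sticky regions on the simulated time scales. They left open whether a power law appears at longer times.

Rigorous results concern other settings. Donnay [4] found islands for two particles with smooth short-range potentials. The closest work is that of Rom-Kedar and Turaev [5], who constructed Kolmogorov–Arnold–Moser (KAM) tori for repelling particles at high energy. Their containers are either rectangular or have a nondegenerate elliptic billiard orbit, so the circle is excluded. Bolotin [6] constructed orbits shadowing collision chains for weak Newtonian singularities. KAM tori are also known for near-integrable impact systems [7, 8], and corner orbits can produce islands when a wall is softened [9].

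Here we keep the hard wall and the exact Coulomb force, and we do not assume that $\alpha$ is close to 0 or 1. We start from centrally symmetric orbits, whose linear stability can be found in closed form. The KAM theorem does not apply to them, because simultaneous collisions make the second derivative of the return map discontinuous. We show that this discontinuity creates nearby periodic orbits without simultaneous collisions, to which the theorem does apply. Slow precession of the surrounding tori then gives an algebraic tail. The last step adapts the mechanism behind the $1/t$ law of the single-particle circle [10].

Section 2 introduces the system and the KAM theorem that we use. Section 3 states the results. We analyze the symmetric orbits in Secs. 3.1–3.3, construct the islands in Secs. 3.4 and 3.5, and bound the escape rates in Sec. 3.6. Section 4 is a summary.

## 2. System and methodology

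In [1] the radius is $1/2$, the energy is 1, and the potential is $\alpha/|\mathbf r_1-\mathbf r_2|$. After rescaling length and time, the radius is 1 and

$$H=\tfrac12(v_1^2+v_2^2)+\frac4{|\mathbf r_1-\mathbf r_2|}=\frac2\alpha,\qquad 0<\alpha<1 .$$

The total angular momentum $L$ is conserved. Put $\mathbf X=(\mathbf r_1+\mathbf r_2)/2$ and $\mathbf Y=(\mathbf r_1-\mathbf r_2)/2$. Between collisions with the wall,

$$\ddot{\mathbf X}=0,\qquad \ddot{\mathbf Y}=\mathbf Y/|\mathbf Y|^3 .$$

The holes are finitely many closed arcs covering a fraction $\mu>0$ of the boundary. The escape rate $P(n)$ is the probability that a hole is first hit at the $n$th collision, counting both electrons. We treat two initial ensembles. One is microcanonical. The other is the equal-speed ensemble of [1], with uniformly distributed allowed positions and directions.

**Return map.** We use the section on which $|\mathbf Y|$ has a minimum during flight. Let $\varphi$ be the polar angle of $\mathbf Y$ there. Let $z\in\mathbb R^4$ consist of $\mathbf X$ and its momentum, in the frame turned by $\varphi$. At fixed $L$ these are canonical coordinates, and the microcanonical measure is proportional to $dt\,d\varphi\,dL\,dz$. The return map is

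$$(\varphi,L,z)\mapsto(\varphi+\Theta(z),\,L,\,F(z)),$$

where $\Theta$ and the symplectic map $F$ depend on $(\alpha,L)$. The symmetry $\mathbf X\to-\mathbf X$ makes $F$ odd and $\Theta$ even.

We will study fixed points of $G=\pm F^q$. Such a point is *regular* if its orbit has only transversal, nonsimultaneous collisions. The map $G$ is then analytic near it.

Suppose that a regular fixed point is elliptic, with no resonance of order at most four. In Birkhoff coordinates $w\in\mathbb C^2$, with $I_k=|w_k|^2/2$, we have [11]

$$G(w)_k=w_ke^{i(\Omega+\tau I)_k}+O(|w|^4),$$

$$\sum_{j<q}\Theta\circ F^j=q\bar\Theta+d\cdot I+U\circ G-U+O(|w|^3). \tag{1}$$

Here $\tau$ is the twist matrix and $\bar\Theta$ is the mean advance of $\varphi$ along the periodic orbit. The polynomial $U$ removes the nonresonant terms of degrees one and two. We call the point *nondegenerate* if, in addition,

$$\det\tau\ne0,\qquad \partial_L\bar\Theta\ne0,\qquad q\,\partial_L\bar\Theta-d\cdot\tau^{-1}\partial_L\Omega\ne0 . \tag{2}$$

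**KAM theorem with a parameter** [11–13]. Let $\det\tau\neq0$ at $L=L_1$. Put $L=L_1+\varepsilon s$, $I=\varepsilon\hat I$ and $\hat\Omega=s\,\partial_L\Omega+\tau\hat I$. Let $(s,\hat\Omega)$ range over a compact box on which $\hat I_1,\hat I_2>0$. Fix $\gamma>0$ and keep those $\hat\Omega$ for which

$$|e^{ik\cdot(\Omega(L_1)+\varepsilon\hat\Omega)}-1|\ge\gamma\varepsilon|k|^{-3}\qquad(0\ne k\in\mathbb Z^2).$$

This discards a set of measure $O(\gamma)$. For small $\varepsilon$, each remaining pair $(s,\hat\Omega)$ gives an invariant torus with frequency $\Omega(L_1)+\varepsilon\hat\Omega$. In the scaled variables it is $O(\varepsilon^{1/2})$-close to the unperturbed torus, with any fixed number of derivatives. The tori depend smoothly on $s$, and their family is the image of the unperturbed family under a diffeomorphism.

## 3. Results

**Theorem.**

1. *For every $\alpha\in(0,1)$ there is an open interval of angular momenta for which invariant tori fill a set of positive measure at fixed $H$ and $L$. The motion on these level sets is not ergodic, even modulo rotations.*

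2. *If $\mu<1/20$, then for every $\alpha\in(0,1)$ there are $c_1,c_2>0$ such that, for all large $n$,*
$$\sum_{n\le k\le c_2n}P(k)\ge c_1n^{-5}.$$

3. *If $\mu<1/20$, then for $\alpha$ in an open subset of $(0,1)$ of full measure the bound improves to*
$$\sum_{n\le k\le c_2n}P(k)\ge \frac{c_1}{n}. \tag{3}$$

4. *For every $\alpha\in(0,1)$ there is $\mu_0(\alpha)>0$ such that (3) holds whenever $\mu<\mu_0(\alpha)$.*

*Parts 2–4 hold for both ensembles and for any placement of the holes.*

### 3.1. Symmetric orbits

The fixed point $z=0$ corresponds to $\mathbf r_2=-\mathbf r_1$. Each electron hits the wall with tangential velocity $v=L/2$ and normal velocity $u=(2/\alpha-2-v^2)^{1/2}>0$. Between collisions it follows a repulsive Kepler hyperbola [14],

$$|\mathbf Y|=a(e\cosh\xi'+1),\qquad t=a^{3/2}(e\sinh\xi'+\xi'),\qquad |\xi'|\le\xi,$$

with $a=\alpha/2$ and $e^2=1+v^2/a$.

Let $T$ be the flight time and $\Delta=\Theta(0)$ the angle between successive collisions. In this subsection write $C=\cosh\xi$, $S=\sinh\xi$ and $c=\cos(\Delta/2)$. The Kepler formulas give

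$$a(eC+1)=1,\qquad u=\sqrt a\,eS,\qquad T=2a^{3/2}(eS+\xi),$$

$$ec=1+v^2,\qquad e\sin\frac\Delta2=uv,\qquad c=a(e+C)=\frac{1-a}{C}+aC. \tag{4}$$

It follows that $\partial_L\Delta\ne0$ at $L=0$, and also for $L>0$ when $C^2<2/\alpha-1$. Define

$$\beta=\frac{u^2}{e^2}=cC-1,\qquad A=1-\frac{Te^2}{2u(1+v^2)}=\frac{\beta g}{c},\qquad B=\beta(1-A),$$

where $g=(SC-\xi)/S^3$. Since $SC-\xi=2\int_0^\xi\sinh^2$, we have $0<g<2/3$, and $g\to2/3$ as $\xi\to0$.

Now perturb $\mathbf X$. Let $x_j$ be its normal and tangential components just after the $j$th collision, and put $R=\mathrm{diag}(-1,1)$. An incoming displacement $(x_n,x_t)$ shifts the collision time by $-x_n/u$ and the collision point by $x_t-vx_n/u$. The linearized reflection is therefore

$$x^+=Rx^-,\qquad \dot x^+=R\dot x^--\mathsf Kx^+,\qquad \mathsf K=\frac2u\begin{pmatrix}1+v^2&uv\\uv&u^2\end{pmatrix}.$$

Between collisions $\mathbf X$ moves freely and the frame turns by $\Delta$. With the reflection matrix $M=\mathrm{Rot}(\Delta)R$, this gives

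$$M(x_{j+1}+x_{j-1})=(2-T\mathsf K)x_j .$$

By (4), $T\mathsf K/2=(1-A)(1-M)+\mathrm{diag}(0,2B)$. Hence $x_{j+1}+x_{j-1}=2(1-N)x_j$, where

$$N=\begin{pmatrix}A(1+\cos\Delta)&(A-2B)\sin\Delta\\ A\sin\Delta&A(1-\cos\Delta)+2B\cos\Delta\end{pmatrix}. \tag{5}$$

The multipliers $e^{\pm i\omega_k}$ of $F$ follow from the eigenvalues of $N$:

$$1-\cos\omega_{1,2}=A+B\cos\Delta\mp\sqrt{(B-A)^2-B^2\sin^2\Delta}. \tag{6}$$

We have $\det N=2AB(1+\cos\Delta)$. The orbit is thus elliptic, with $0<|\omega_1|<|\omega_2|<\pi$, whenever

$$\cos\Delta>0,\qquad A/B<1-|\sin\Delta|,\qquad B<1 . \tag{7}$$

We use three families. Each satisfies (7) and $\partial_L\Delta\ne0$.

**Grazing orbits.** Fix any $\alpha$ and let $L$ approach its maximum, so that $\xi\to0$. Then $\Delta\to0$, $B\sim a\xi^2$ and $A/B\to2/3$. The frequency $|\omega_1|$ is analytic in $\xi$ with a simple zero at $\xi=0$, and $|\omega_2/\omega_1|\to\sqrt{3/2}$.

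**Polygonal orbits, $0<\alpha\le1/2$.** We require $\Delta=\pi/10$, so that $c=0.98768\ldots$. Both electrons then collide at the vertices of one regular 20-gon. The last expression in (4) decreases from 1 to less than $0.986$ on $1\le C\le1.03$, so there is a unique solution in this range. It has $\beta<0.018$ and $A<0.012$. Therefore

$$\frac AB=\frac{g}{c(1-A)}<0.684<1-\sin\frac{\pi}{10}=0.6909\ldots$$

**Diametral orbits, $1/2\le\alpha<1$.** Take $L=0$, so that $\Delta=0$ and there are two collision points. The inequality $A<B$ reduces to $gC<1$, which follows from $\tanh\xi<\xi$. With $y=\sqrt{1-\alpha}$ we find $B=1-\alpha+\alpha y\,\mathrm{artanh}\,y$. Thus (7) holds for $\alpha>\alpha_*$, where $\alpha_*\in(0.3,0.5)$ solves $y\,\mathrm{artanh}\,y=1$.

We write $L_0(\alpha)$ and $\Delta_0$ for the values of $L$ and $\Delta$ on the last two families.

On neither family does the curve $(\omega_1,\omega_2)$ contain a line segment. Otherwise, by analyticity, the whole curve would lie on a line. Both frequencies vanish at one end of each family, so $\omega_1/\omega_2$ would be constant. This is false in both cases:

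- On the diametral family $|\omega_1/\omega_2|\to\sqrt{2/3}$ as $\alpha\to1$. At $\alpha_*$ we have $|\omega_2|=\pi$, while $\cos\omega_1=2/\beta-1>-0.58>\cos(\pi\sqrt{2/3})$.
- Continue the polygonal family in the parameter $C>1/c$. As $C\to1/c$, the ratio $|\omega_1/\omega_2|$ has a limit below 1. At $C=2$ we have $A/B>0.70$, and $B<\beta<1$ up to that point. Hence the square root in (6) first vanishes at some $C<2$, and there the ratio tends to 1.

### 3.2. Bouncing maps near simultaneous collisions

Let $t_1,t_2$ be the times at which the electrons would reach the wall if neither were reflected. The delay $h=t_2-t_1$ is analytic and odd in $z$, with linear part $2x_n/u$.

Define $F_+$ by reflecting electron 1 and then electron 2, flowing backwards between the reflections if necessary. Define $F_-$ with the opposite order. Both maps are analytic, and $F=F_\pm$ for $\pm h\ge0$.

We compare the two motions at time $t_2$. Let $\mathbf n_i$, $R_i$ and $\mathbf J_i$ be the normals, reflection matrices and velocity jumps. Let $V_{ij}$ be the blocks of the Hessian of the potential. The positions agree up to $O(h^3)$. To the same accuracy the velocities change as follows.

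- The jump $\mathbf J_1$ changes $\mathbf v_2$ by $-V_{21}\mathbf J_1h^2/2$. This happens before the reflection of electron 2 for $F_+$, and after it for $F_-$.
- For $F_-$ only, $\mathbf J_2$ changes $\mathbf v_1$ by $-V_{12}\mathbf J_2h^2/2$ before the reflection of electron 1, and by the opposite amount after it.
- The $V_{11}$ terms are common to both motions, and the $V_{22}$ terms cancel.

The differences are therefore

$$\delta\mathbf v_1=-\tfrac12h^2(1-R_1)V_{12}\mathbf J_2+O(h^3),\qquad \delta\mathbf v_2=\tfrac12h^2(1-R_2)V_{21}\mathbf J_1+O(h^3).$$

So the two branches of $F$, and likewise of $\Theta$, differ by $h^2$ times an analytic function. In particular $F$ and $\Theta$ have Lipschitz first derivatives.

At $z=0$ we have $\mathbf n_2=-\mathbf n_1$, $\mathbf J_i=-2u\mathbf n_i$ and $\mathbf n_1\cdot V_{12}\mathbf n_2=1$. To leading order, then, $\delta\mathbf v_1=\delta\mathbf v_2=2uh^2\mathbf n_1$. The mean $(F_++F_-)/2$ is odd and has no quadratic term. Hence the only second-order term of $F$ is a normal kick of $\dot{\mathbf X}$ by $(4/u)x_n|x_n|$. This kick is generated by a nonzero multiple of $|x_n|^3$.

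Assume (7) and diagonalize the linear part symplectically. By (5), $x_n$ does not vanish identically on either eigenplane if $\Delta\neq0$. If $\Delta=0$, it vanishes only on the second. After a rescaling, and a complex conjugation if needed, we obtain coordinates $z=(z_1,z_2)\in\mathbb C^2$ in which

$$F(z)=\Big(e^{i\omega_1}\big(z_1+i\ell|\ell|\big),\ e^{i\omega_2}\big(z_2+ib\,\ell|\ell|\big)\Big)+O(|z|^3),\qquad \ell=\mathrm{Re}(z_1+\bar bz_2). \tag{8}$$

The $\omega_k$ now carry signs, and $b=0$ exactly when $L=0$. The coordinates are locally analytic in $(\alpha,L)$. The remainder has $z$-derivative $O(|z|^2)$ and $L$-derivative $O(|z|^3)$. Since $\Theta$ is even,

$$\Theta=\Delta+O(|z|^2),\qquad \partial_z\Theta=O(|z|),\qquad\partial_L\Theta=\partial_L\Delta+O(|z|^2). \tag{9}$$

### 3.3. Strong-interaction limit

When $b=0$ we need one cubic coefficient of (8). At $L=0$ the plane $z_1=0$ is invariant, and $F_+=F_-$ on it. It describes mirror-symmetric motions $\mathbf r_{1,2}=(\pm x,y)$, with

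$$\tfrac12(\dot x^2+\dot y^2)+\frac1x=1+\frac{u^2}2 .$$

The restriction of $F$ to this plane is odd and analytic. Its twist coefficient $\tau_0(\alpha)$ is read off from the term $z_2|z_2|^2$, so it is analytic on $(\alpha_*,1)$.

Let $\alpha\to1$, so that $u\to0$. Put $x=1-u^2\hat x$, $y=uQ$, $\dot y=u\Pi$, and measure time in units of $u$. Near $Q=\Pi=0$ the scaled map is analytic in $u$ at $u=0$. To leading order the normal velocity at the wall is $u\lambda$, where $\lambda=(1-Q^2-\Pi^2)^{1/2}$, and the flight time is $2u\lambda$. Flight and reflection give

$$(Q,\Pi)\mapsto(Q+2u\lambda\Pi,\ \Pi-2u\lambda Q)+O(u^2).$$

This is a rotation by the amplitude-dependent angle $2u\lambda$. Hence $\tau_0\ne0$ near $\alpha=1$, and all zeros of $\tau_0$ are isolated.

### 3.4. Stability islands

Let $p,q$ be coprime, with $q\ge3$. Let $m=4/(3\pi)$ be the mean of $|\cos\theta|^3$, and put

$$G=(-1)^pF^q,\qquad r=\frac{\pi p/q-\omega_1}{m},\qquad \psi=q\omega_2+\pi p,$$

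$$\theta_*=\frac\pi2+\frac\pi{2q},\qquad s_k=\frac1{\sin(k\pi/2q)} .$$

**Proposition 1.** *Consider a parameter point satisfying (7), at which $r=0$, $12q\omega_2\notin\pi\mathbb Z$ and $\partial_L\Delta\neq0$. If $L\ne0$ there, then at all nearby parameters with $r>0$ the map $G$ has a nondegenerate fixed point, with $|z_1|\asymp r$ and $z_2=O(r^2)$. If $L=0$ and $\tau_0\ne0$ there, the same holds at all nearby parameters with $L=0$ and $r>0$.*

*Proof.* Replace $z$ by $rz$, and work near $\arg z_1=\theta_*$, $z_2=0$. Modulo $\pi$, the angles $\theta_*+j\pi p/q$ form the set

$$\phi_j=-\frac\pi2+\frac{\pi(j+1/2)}{q},\qquad 0\le j<q .$$

None is a zero of the cosine. The order of the collisions is therefore fixed at every step, and $G$ is analytic in $z$ and in the parameters down to $r=0$.

By (8), $G$ is, up to $O(r^2)$, the rotation $\mathrm{diag}(1,e^{i\psi})$ composed with the time-$r$ map of $\dot z=2i\,\partial\mathcal H/\partial\bar z$, where

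$$\mathcal H=-\frac{qm}2|z_1|^2+\frac13\sum_{j<q}\Big|\mathrm{Re}\big(e^{ij\pi p/q}z_1+\bar be^{ij\omega_2}z_2\big)\Big|^3 .$$

Locally $\mathcal H$ is a cubic polynomial. Since $e^{il\psi}\ne1$ for $1\le l\le4$, a symplectic change of size $O(r)$ replaces $\mathcal H$ by its average over $\arg z_2$.

Write $z_1=e^{i\theta_*}(x+iy)$ and use $\sum e^{i\phi_j}=s_1$, $\sum e^{3i\phi_j}=-s_3$. The average is

$$-\frac{qm}{2}(x^2+y^2)+\frac{3s_1-s_3}{12}x^3+\frac{s_1+s_3}{4}xy^2+\frac{s_1}2|bz_2|^2x .$$

Constant rescalings turn it into

$$\bar{\mathcal H}=-\frac{x^2+y^2}2+\frac{x^3}3+\frac{1+\sigma}2xy^2+Jx,\qquad \sigma=\frac{\sin^2(\pi/2q)}{2-3\sin^2(\pi/2q)}\in\Big(0,\frac15\Big],$$

where $J$ is a positive multiple of $|bz_2|^2$.

At $J=0$ the point $(1,0)$ is a minimum with Hessian $\mathrm{diag}(1,\sigma)$. The implicit function theorem gives a locally unique elliptic fixed point of $G$ within $O(r)$ of it. Its frequencies are $\Omega_1\asymp r$ and $\Omega_2=\psi+O(r)$, so there is no resonance of order at most four.

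The Birkhoff normalization of $G$ is regular at $r=0$. Indeed, a monomial that depends on $\arg z_2$ has a divisor bounded away from zero. For the other monomials, the coefficient and the divisor both carry a factor $r$. At $r=0$ the procedure reduces to the normalization of $\bar{\mathcal H}$. Thus $\tau/r$ tends to the twist matrix $\bar\tau$ of $\bar{\mathcal H}$, up to the constant rescalings.

We compute $\bar\tau$ with $J$ as the second action. The minimum lies at $x=1-J+O(J^2)$, and the $J$-derivative of the minimum value is $x$. The frequency there is $[(2x-1)((1+\sigma)x-1)]^{1/2}$. Hence

$$\bar\tau_{22}=-1,\qquad\bar\tau_{12}=-\frac{1+3\sigma}{2\sqrt\sigma}.$$

At $J=0$ the point transformation $x=1+\sqrt\sigma Q+(1+\sigma)Q^2/4$ gives a unit mass in the potential $\sigma Q^2/2+a_3Q^3+a_4Q^4+\dots$, with

$$a_3=\sqrt\sigma\Big(\frac{1+\sigma}4+\frac\sigma3\Big),\qquad a_4=\frac{(1+\sigma)^2}{32}+\frac{\sigma(1+\sigma)}4 .$$

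The formula for the anharmonic oscillator [14] yields

$$\bar\tau_{11}=\frac{3a_4}{\sigma}-\frac{15a_3^2}{2\sigma^2}=-\frac{9+30\sigma+41\sigma^2}{24\sigma},\qquad \det\bar\tau=\frac{3-6\sigma-13\sigma^2}{24\sigma}>0 .$$

Suppose $L\ne0$, so that $b\ne0$. In the scaled variables $\tau^{-1}=O(1/r)$ and $\partial_L\Omega=O(1)$. Also $\sum_j\Theta\circ F^j-q\Delta$ is $r^2$ times an analytic function. Therefore $d=O(r^2)$ and $\partial_L\bar\Theta=\partial_L\Delta+O(r)$, which proves (2).

Suppose $L=0$. Now $\mathcal H$ depends only on $z_1$, and we keep the quartic Hamiltonian of order $r^2$ as well. After averaging, its $|z_2|^4$ coefficient does not depend on $z_1$. It can therefore be read off on the plane $z_1=0$ of Sec. 3.3. This gives

$$|\tau_{11}|\asymp r,\qquad\tau_{12}=O(r^2),\qquad\tau_{22}=q\tau_0r^2+O(r^3),$$

so $\det\tau\ne0$. Reflection in the axis of $\mathbf Y$ changes the signs of $L$ and $\Theta$. At $L=0$ it acts as $z_2\to-z_2$, so by uniqueness it preserves the fixed point. Hence $\bar\Theta=0$ and $\partial_L\Omega=0$ at $L=0$. Since again $\partial_L\bar\Theta=\partial_L\Delta+O(r)$, condition (2) follows. ∎

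*Proof of part 1.* Fix $\alpha$. For large $q$ there is a grazing orbit with $\omega_1=\pm\pi/q$ and $\partial_L\omega_1\ne0$. On it $q|\omega_2|/\pi$ tends to the irrational number $\sqrt{3/2}$ as $q\to\infty$. So $12q\omega_2\notin\pi\mathbb Z$ for large $q$.

Proposition 1 gives nondegenerate fixed points for an interval of $L$ on one side of this resonance. The KAM theorem gives tori of positive measure around each of them. These tori can be split into two invariant sets of positive measure. ∎

### 3.5. Islands at a prescribed precession angle

To avoid a given set of holes we need $\bar\Theta=\Delta_0$. This uses up the freedom in $L$, so we can no longer tune $\omega_1$ to a resonance. Instead we approximate $\omega_1$ by resonances of high order. This requires estimates uniform in $q$, for which we assume

$$\mathrm{dist}(12q\omega_2,\pi\mathbb Z)\ge\frac1q,\qquad \sum_{l=0,1}\ {\sum_{k\in\mathbb Z}}'\ \frac{(1+k^2)^{-1}}{|e^{i(k\pi p/q+l\omega_2)}-1|}\le K . \tag{10}$$

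The prime omits the terms with $l=0$ whose divisor vanishes.

**Proposition 2.** *Let the parameters range over a small neighborhood of a point satisfying (7). For every $K$ there are $\eta>0$ and $q_0$ with the following property. If $q\ge q_0$, $0<r<\eta/q^2$ and (10) holds, then $G$ has a regular elliptic fixed point, analytic in the parameters. Along its orbit $|z_1|\asymp r$ and $z_2=O(r^2)$, and*

$$\bar\Theta=\Delta+O(r^2),\qquad\partial_L\bar\Theta=\partial_L\Delta+O(r). \tag{11}$$

*The constants do not depend on $q$. As $r\to0$ with $p,q$ fixed, this is the fixed point constructed in Proposition 1.*

*Proof.* Put $z_1=re^{\rho+i\theta}$ and $z_2=r\zeta$. Up to $O(r^2)$ in the $C^1$ norm, (8) becomes

$$(\rho,\theta,\zeta)\mapsto\big(\rho+rf_1,\ \theta+\omega_1+rf_2,\ e^{i\omega_2}(\zeta+rf_3)\big).$$

The $f_i$ have Lipschitz derivatives. At $\zeta=0$,

$$f_1=-\tfrac13e^\rho\,\partial_\theta|\cos\theta|^3,\qquad f_2=e^\rho|\cos\theta|^3,\qquad f_3=ibe^{2\rho}\cos\theta|\cos\theta| .$$

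At $\zeta=0$ the $f_i$ and all their first derivatives have Fourier coefficients $O((1+k^2)^{-1})$. By (10), their sums over at most $q$ consecutive points $\theta+j\pi p/q$ are $O(1)$, provided that we subtract the mean or insert weights $e^{\pm ij\omega_2}$. The omitted nonzero harmonics are multiples of $q$ and contribute $O(1/q)$.

Condition (10) also gives a bounded solution $\chi$ of

$$\chi(\theta+\pi p/q)=e^{i\omega_2}\big(\chi(\theta)+ib\cos\theta|\cos\theta|\big),\qquad\chi(\theta+\pi)=-\chi(\theta).$$

Finally let $W(\theta)=\sum_{j<q}|\cos(\theta+j\pi/q)|^3$. This function has period $\pi/q$, and

$$W(\theta_*+t)=\tfrac14(3s_1\cos t-s_3\cos3t)\qquad(|t|\le\pi/2q).$$

Hence $W''=O(q^{-1})$, $W'=O(q^{-2})$ and $W=qm+O(q^{-3})$. Moreover

$$W''(\theta_*+t)\ge s_3\Big(3\sin^2\frac\pi{2q}-\frac{81}{8}t^2\Big)\gtrsim\frac1q\qquad\Big(|t|\le\frac1{2q}\Big). \tag{12}$$

*Step 1: the map $G$.* Start in the region $|\rho|\le1/q$, $|\zeta|\le(2\sup|\chi|+1)r$. We claim that for $j\le q$ the iterates stay within $O(r)$ of $(\rho,\theta+j\pi p/q,0)$. Indeed, as long as this holds, replacing the iterates by these reference points in the $f_i$ costs $O(qr^2)\ll r$ in total. The sums along the reference points give deviations $O(r)$, so the claim follows by induction.

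The same comparison shows that $\zeta_j-re^{2\rho}\chi(\theta+j\pi p/q)$ is multiplied by $e^{i\omega_2}$ at each step, up to $O(r^2)$. The image $(\rho^*,\theta^*,\zeta^*)$ under $G$ therefore satisfies

$$\begin{aligned}\rho^*-\rho&=-\tfrac13re^\rho W'(\theta)+O(qr^2),\\ \theta^*-\theta&=r\big(e^\rho W(\theta)-qm\big)+O(qr^2),\\ \zeta^*-\zeta&=(e^{i\psi}-1)\big(\zeta-re^{2\rho}\chi(\theta)\big)+O(qr^2).\end{aligned} \tag{13}$$

By (10), $\mathrm{dist}(\psi,\pi\mathbb Z)\ge1/(12q)$.

*Step 2: the derivative.* In the frame where $\zeta$ rotates with $\omega_2$, the $j$th step has derivative $1+r\mathsf A_j+O(r^2)$. Here $\mathsf A_j$ is evaluated at the reference point. Split the variables into $(\rho,\theta)$ and $\zeta$. The bounded sums give

$$\mathsf A_j=\mathrm{diag}(N_0,\mathsf B_j)+\mathsf U_{j+1}-\mathsf U_j,\qquad N_0=\begin{pmatrix}0&0\\me^\rho&0\end{pmatrix},$$

with $\mathsf B_j,\mathsf U_j=O(1)$ and $\mathsf U_0=0$. The $\mathsf U_j$ telescope. Thus the derivative from step $j$ to step $k\le q$ is

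$$(1+r\mathsf U_k)\Big[\mathrm{diag}\big(1+(k-j)rN_0,\ 1+O(qr)\big)+O(qr^2)\Big](1+r\mathsf U_j)^{-1}. \tag{14}$$

So the off-diagonal blocks of $DG-1$ are $O(r)$. Its $\zeta$ block is $e^{i\psi}-1+O(qr)$, which has inverse $O(q)$ for small $\eta$. Its $(\rho,\theta)$ block is the corresponding block of $r\sum\mathsf A_j$, up to $O(qr^2)$. Eliminating $\zeta$ changes this block by another $O(qr^2)$. Both the block and its Schur complement $\Sigma$ thus have the form

$$\begin{pmatrix}O(r/q)&-\frac13rW''(\theta)+O(\epsilon r/q)\\ qmr\,(1+O(1/q))&O(r/q)\end{pmatrix},\qquad\epsilon=q^2r+\frac1q . \tag{15}$$

*Step 3: the fixed point.* We use the reduction of Birkhoff and Lewis [15]. For fixed $\theta$, consider

$$(\rho,\zeta)\mapsto\Big(\rho-\frac{\theta^*-\theta}{qmr},\ \zeta-\frac{\zeta^*-\zeta}{e^{i\psi}-1}\Big).$$

By Steps 1 and 2, this map sends our region into its interior and has derivative $O(\epsilon)$. So there is a unique closed $C^1$ curve $(\rho(\theta),\zeta(\theta))$ on which $\theta^*=\theta$ and $\zeta^*=\zeta$. On it $\rho=O(q^{-2})$ and $\zeta=re^{2\rho}\chi+O(q^2r^2)$.

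Let $D(\theta)=\rho^*-\rho$ on this curve. By (15),

$$D'=\Sigma_{12}-\Sigma_{11}\Sigma_{22}/\Sigma_{21}=-\tfrac13rW''+O(\epsilon r/q). \tag{16}$$

The map $G$ is symplectic on a ball, so it preserves the action of closed curves. This gives

$$\oint e^{2\rho}(e^{2D}-1)\,d\theta=0 . \tag{17}$$

Hence $D$ has a zero $\theta_0$, which is a fixed point of $G$. Its images under $\pm F^j$ are also fixed. By Step 1 they lie in our region, and hence on the curve. So $D$ vanishes at points $\theta_0+j\pi/q+O(r)$ for all $j$.

Integrating (16) from the nearest such zero gives

$$D(\theta)=-\tfrac13r\,[W'(\theta)-W'(\theta_0)]+O(\epsilon r/q^2).$$

Since $\oint W'=0$, equation (17) forces $W'(\theta_0)=O(\epsilon/q^2)$. By (12) and (16), $D$ then has exactly one zero with $|\theta-\theta_*|<1/(2q)$. We choose this fixed point.

Along its orbit $|\ell|\gtrsim r/q$. The delay $h$ is a nonzero multiple of $\ell$ up to $O(r^3)$, so the point is regular. As $r\to0$ with $p,q$ fixed, (13) gives $\theta\to\theta_*$ and $e^\rho\to qm/W(\theta_*)$. This identifies the point with that of Proposition 1.

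*Step 4: ellipticity.* We have $DG=\mathrm{diag}(1,1,e^{i\psi})+O(qr)$, and $qr\ll\mathrm{dist}(\psi,\pi\mathbb Z)$. There is therefore one simple eigenvalue near each of $e^{\pm i\psi}$. By symplecticity these lie on the unit circle.

The other two eigenvalues $\lambda^{\pm1}$ are near 1. By (12) and (15), $\det\Sigma\asymp r^2$ is positive, and so is $\det(DG-1)$. Thus $2-\lambda-\lambda^{-1}$ is small and positive. The point is elliptic with simple multipliers. Uniqueness and the implicit function theorem give its analytic dependence on the parameters.

*Step 5: dependence on $L$.* Keep the scale $r$ of the coordinates fixed, and let $\mathbf e_\theta$ be the unit vector in the $\theta$ direction. The $L$-derivative of one step is $(\partial_L\omega_1)\mathbf e_\theta+O(r)$. Since $N_0\mathbf e_\theta=0$, (14) gives

$$\partial_LG=q(\partial_L\omega_1)\mathbf e_\theta+O(qr).$$

Block inversion with (15) gives $(DG-1)^{-1}=O(q/r)$ and $(DG-1)^{-1}\mathbf e_\theta=O(1/(qr))$. The fixed point and its iterates therefore have $L$-derivatives $O(1/r+q^2)=O(1/r)$. In the original variables $z$ these derivatives are $O(1)$. Now (9) gives (11). ∎

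**Proposition 3.** *For almost every $\bar\alpha\in(0,1)$ and every $r_0>0$ there is an open interval containing $\bar\alpha$ with the following property. For all $\alpha$ in it, apart from a discrete set, there is a nondegenerate fixed point with $\bar\Theta=\Delta_0$ and $r<r_0$, at an angular momentum $L=L_0(\alpha)+O(r^2)$.*

*Proof.* Consider the frequencies along the polygonal or the diametral family. For almost every $\bar\alpha$ we have $d\omega_1/d\alpha\ne0$, and $\tau_0\ne0$ in the diametral case. We may also assume the following three properties.

(a) There are fractions $p/q>\omega_1/\pi$ with $q^2(p/q-\omega_1/\pi)\to0$. Indeed, the Gauss map is mixing [16], so almost every number has unbounded partial quotients at both even and odd places.

(b) Along these fractions $\mathrm{dist}(12q\omega_2,\pi\mathbb Z)\ge2q^{-0.6}$ for large $q$. This follows from Schmidt's theorem [17]: at almost every point $(x,y)$ of a $C^3$ plane curve whose curvature is nonzero almost everywhere, and for each $\kappa>1/2$, only finitely many positive integers $Q$ bring both $Qx$ and $Qy$ within $Q^{-\kappa}$ of integers. By Sec. 3.1 it applies to $(\omega_1,\omega_2)/\pi$. Take $Q=12q$ and $\kappa=0.55$.

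(c) $|e^{i(k\omega_1+l\omega_2)}-1|\gtrsim(1+|k|)^{-1.1}$ for $l=0,1$ and $(k,l)\ne(0,0)$. This follows from the Borel–Cantelli lemma, because the phase has $\alpha$-derivative of order $|k|$ for large $k$ and is never constant.

We check (10) for large $q$, at all parameters whose $\omega_2$ is within $q^{-2}$ of its value at $\bar\alpha$. The first inequality follows from (b). For the second, split the sum into dyadic blocks $|k|\asymp\Lambda$.

If $\Lambda\le q^{0.9}$, the phases differ from those in (c) by $O(q^{-1.1})$, so (c) remains valid. The phases in a block are then separated from zero and from each other by $\gtrsim\Lambda^{-1.1}$. The block contributes $O(\Lambda^{-0.9}\log2\Lambda)$.

If $\Lambda>q^{0.9}$, we use that the phases lie on a lattice of spacing $\pi/q$. By (b), any $q$ consecutive inverse divisors sum to $O(q^{1.6})$. The block contributes $O(q^{1.6}\Lambda^{-2}+q^{0.6}\Lambda^{-1})$.

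Summing over the blocks gives (10), with $K$ independent of $q$.

Now fix one large $q$. At distance $o(q^{-2})$ from $\bar\alpha$ there is a point $\alpha_{p/q}$ at which $\omega_1=\pi p/q$. Let $\mathcal I$ be an open interval that starts at $\alpha_{p/q}$ and extends slightly past $\bar\alpha$. Write $r(\alpha)$ for the value of $r$ at $L=L_0(\alpha)$.

Proposition 2 applies for $\alpha\in\mathcal I$ and $|L-L_0|\le r(\alpha)^{3/2}$. By (11) and $\partial_L\Delta\neq0$, the equation $\bar\Theta=\Delta_0$ has a unique solution $L_1(\alpha)=L_0+O(r^2)$ there, analytic in $\alpha$. In the diametral case $L_1=0$ by reflection symmetry.

Along this curve the multipliers are analytic in $\alpha$, and the expressions in (2) are meromorphic. By Proposition 1 the fixed point is nondegenerate near the endpoint $\alpha_{p/q}$. It is therefore nondegenerate outside a discrete subset of $\mathcal I$. ∎

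### 3.6. Escape rates

Suppose a periodic orbit has $k$ collision points. The rotations that put one of them in a hole form a closed set of relative measure at most $k\mu$. If $k\mu<1$, an interval of rotations therefore keeps all of them at a positive distance from the holes. For $\mu<1/20$ this applies to the polygonal and diametral orbits.

Each return to the section involves two collisions. We first use the microcanonical ensemble.

*Proof of part 2.* Take $\varphi$ in such an interval of rotations, and

$$\frac{\kappa}{2n}\le L-L_0\le\frac\kappa n,\qquad \frac{\kappa'}{2n}\le|z_1|\le\frac{\kappa'}n,\qquad|z_2|\le\kappa'|z_1|,$$

with constants $0<\kappa'\ll\kappa\ll1$. This set has measure $\asymp n^{-5}$.

By (8), $|F(z)|\le|z|+O(|z|^2)$. So $z$ remains $O(\kappa'/n)$ for $O(n/\kappa)$ returns. By (9), $\Theta-\Delta_0$ has a fixed sign and size $\asymp\kappa/n$ during this time. The collision points thus avoid the holes for $n$ returns, and they precess into a hole within $O(n/\kappa)$ returns. ∎

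*Proof of parts 3 and 4.* We first show that (3) holds whenever a nondegenerate fixed point, at $L=L_1$, has $\bar\Theta\in2\pi\mathbb Q$ and an orbit that misses the holes.

Apply the KAM theorem of Sec. 2. By (1), the mean advance of $\varphi$ per iterate of $G$ on a torus exceeds $q\bar\Theta(L_1)$ by

$$\delta\varphi=\varepsilon\big[q\,s\,\partial_L\bar\Theta+d\cdot\hat I+O(\varepsilon^{1/2})\big].$$

Apart from $U\circ G-U$, the fluctuating part of (1) is $O(\varepsilon^{3/2})$ on the torus, together with its derivatives. The Diophantine constant is $\gamma\varepsilon$, so its partial sums are $O(\varepsilon^{1/2})$ for all time. After $j$ iterates the collision points are therefore those of the periodic orbit rotated by $j\,\delta\varphi$, up to a uniform error $O(\varepsilon^{1/2})$.

By (2), the leading part of the bracket vanishes at some point with $\hat I_1,\hat I_2>0$, and it has nonzero $s$-derivative at fixed $\hat\Omega$. Choose a box around this point so that the leading part has opposite signs on its two ends in $s$. Then fix $\gamma$ and $\varepsilon$ small.

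For a set of $\hat\Omega$ of positive measure, $\delta\varphi$ is a smooth function of $s$ that changes sign. Its derivative is uniformly bounded. Hence $\delta\varphi\in[\kappa/2n,\kappa/n]$ on a set of $s$ of measure $\gtrsim1/n$.

By Fubini's theorem these tori, together with a small interval of $\varphi$, have measure $\gtrsim1/n$. For small $\kappa$ their orbits survive $n$ iterates and escape within $O(n)$ iterates. This proves (3).

For part 3 take the orbit of Proposition 3. The sequence $\Theta\circ F^j-\Delta_0$ is $q$-periodic, has mean zero, and is $O(r^2)$. The collision points thus lie within $O(r)$ of those of the symmetric orbit. For small $r_0$ they miss the holes after a suitable rotation. Removing the discrete exceptions from the intervals of Proposition 3 and taking the union gives an open set of full measure.

For part 4 take the interval of $L$ from part 1. Since $\partial_L\bar\Theta\ne0$, it contains a value with $\bar\Theta\in2\pi\mathbb Q$. The corresponding orbit has some finite number $k$ of collision points, and we put $\mu_0=1/k$. ∎

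**The equal-speed ensemble.** Let $f=(v_1^2-v_2^2)/2=2\dot{\mathbf X}\cdot\dot{\mathbf Y}$, and let $\vartheta_i$ be the directions of the velocities. The microcanonical measure is proportional to $d\mathbf r_1d\mathbf r_2\,d\vartheta_1d\vartheta_2\,df$. Its flux through $f=0$ is thus proportional to $|\dot f|$ times the equal-speed measure. The factor $|\dot f|$ is bounded near our orbits.

It suffices to show that each orbit constructed above meets $f=0$ within a bounded time. The measure of each of our sets is then at most a constant times the flux of its orbits through $f=0$. Starting from the crossing changes the collision count only by a bounded amount.

At a fixed short time after the section, $f$ is a linear form in $z$ up to $O(|z|^2)$. The time can be chosen so that this form is nonzero on the $z_1$ plane. Indeed, $\dot{\mathbf X}$ does not vanish identically on that plane, because the plane is symplectic. For $L\ne0$ the direction of $\dot{\mathbf Y}$ varies during the flight, and for $L=0$ it is parallel to $\dot{\mathbf X}$ on that plane.

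On all our orbits $|z_2|\ll|z_1|$, and $z_1$ turns by nearly $\omega_1\notin\pi\mathbb Z$ per return. So $f$ takes both signs within a bounded number of returns. Since $f$ is continuous in time, it vanishes in between. This completes the proof of the theorem.

**Comparison with the noninteracting system.** The return times on our orbits are bounded above and below, so the bounds also hold in continuous time. In particular, (3) gives a survival probability $\gtrsim1/t$ and an infinite mean lifetime.

At $\alpha=0$ an electron of speed $v_i$ survives with probability $O(1/(v_it))$ [10]. In both ensembles $1/(v_1v_2)$ has finite mean. The pair therefore survives with probability $O(t^{-2})$, and its mean lifetime is finite.

## 4. Summary

The two-electron circular billiard has KAM islands at every interaction strength. For holes covering less than 1/20 of the boundary, including those of [1], its escape is never asymptotically exponential. This answers the question left open there. For an open set of interaction strengths of full measure the survival probability is at least of order $1/n$. For sufficiently small holes the same is true at any given interaction strength.

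These are lower bounds, and we have not proved matching upper bounds. We have also not estimated the constants. The islands may be very small, so the results are compatible with the exponential decay seen in [1] over a finite range of collisions. It remains open whether (3) holds for every $\alpha$ with a hole threshold independent of $\alpha$.
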